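\documentclass[preprint,showkeys,a4paper]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Power-law degree bounds and Gaussian minima in spin-glass landscape
networks, with or without frustration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enumerations of two-dimensional spin glasses with up to 27 spins have suggested
that the energies of the minima are Gaussian, that the degrees of the
connectivity network are log-Weibull, and that a power-law tail appears when
frustration is removed. We study these questions rigorously for large systems.
For every pattern of coupling signs, we prove that the sample-averaged degree
distribution decays no faster than a power law, up to degrees exponential in
the number of spins. We then show that the steepest-descent network is an exact
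Cartesian product of small networks in two cases: strips of any fixed width,
including the uniform couplings of the enumerations, and lattices of any shape
with sufficiently broad couplings. In both cases the tail is also bounded above
by a power law, no log-Weibull limit exists, and the energies and logarithmic
basin volumes obey central limit theorems. None of this depends on frustration.
For uniform couplings on lattices with equal sides, we prove the upper bound
only for links with short transition pathways.
\end{abstract}

\keywords{Energy landscape, Spin glass, Inherent structure, Connectivity
network, Rare regions, Central limit theorem}
\maketitle

\section{Introduction}

An energy landscape can be summarized by its local minima and their basins of
attraction~\cite{stillinger}. Joining two minima whenever their basins touch
gives the connectivity network. Its degree distribution was found numerically
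to be scale-free for Lennard-Jones clusters~\cite{doye}, and a similar finding
was reported for peptides~\cite{rao}. It is natural to ask which properties of
a model produce such a tail.

Seyed-allaei, Seyed-allaei and Ejtehadi~\cite{sse} addressed this question by
enumerating square-lattice Ising models of up to $N=27$ spins. With couplings
uniform on $[-1,1]$ they found nearly Gaussian energies of minima and a
log-Weibull law of shape $8.22$ for the degree $k$. With unfrustrated couplings
uniform on $[-2,0]$ they found a power-law tail, and they identified
frustration as a main cause of the difference. Their mean-field account assumes
that $k$ is proportional to the basin volume and that $\ln k$ is linear in the
energy.

Burda, Krzywicki and Martin~\cite{bkm} enumerated up to 30 spins on chains and
random graphs, and found a scale-free tail on the latter. Their droplet
argument predicts Gaussian degrees with mean proportional to $N$ when
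transitions are local. They also observed that, on a chain with bounded
barriers, frozen droplets cut the network into independent factors. Exact
results on the minima of a chain are due to Derrida and Gardner~\cite{dg},
among others. In higher dimensions, Newman and Stein~\cite{ns} proved that
minima are exponentially numerous and that the dynamically selected ones share
one energy density. They also used the influence graphs of Nanda and
Newman~\cite{nn} to localize zero-temperature Glauber dynamics at strong
disorder. We know of no rigorous result on the degree distribution in two
dimensions.

Here we prove such results, and they show that frustration does not decide
whether the tail is of power-law type. The lower bound uses rare regions, in
the spirit of Griffiths~\cite{griffiths}: we construct a region in which
exponentially many minima collapse into one. The upper bound and the limit
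theorems use a factorization that builds on the ideas of
Refs.~\cite{bkm,ns,nn}. Influence graphs alone do not suffice for it. They
record which bonds can change the sign of a local field, whereas steepest
descent also compares the sizes of the fields at different sites.

In Sec.~\ref{sec:fact} we define the model and derive a criterion for exact
factorization. In Sec.~\ref{sec:constr} we construct the coupling patterns that
we need and bound the sizes of the factors. The theorems are stated, proved and
discussed in Sec.~\ref{sec:res}. Section~\ref{sec:con} lists what remains open.

\section{Exact factorization}
\label{sec:fact}

Consider a square lattice with $n_c\ge16$ columns, $n_r\ge16$ rows and
$N=n_cn_r$ sites. The boundary conditions are periodic or helical; in the
latter case the last site of each row neighbors the first site of the next.
The energy of a state $s\in\{\pm1\}^N$ is
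\begin{equation}
H(s)=\sum_{\langle xy\rangle}J_{xy}s_xs_y ,
\end{equation}
and a bond is satisfied if its term is negative. The weights $w_e=|J_e|$ are
independent, with a common law $\rho$ that has a density and has support
$[0,1]$. \emph{The signs are arbitrary} and may depend on the weights. After
rescaling, this covers couplings uniform on $[a-1,a+1]$ for all $|a|\le1$, and
hence both models enumerated in Ref.~\cite{sse}.

The gain of a site is $g_x(s)=\sum_{y\sim x}J_{xy}s_xs_y$. Flipping $x$ lowers
the energy by $2g_x$, and $x$ is unstable if $g_x>0$. Almost surely all weights
are distinct and, in every state, the gains are distinct and nonzero. A minimum
is a state with no unstable site.

Two states are adjacent if they differ in one spin. A \emph{painting} assigns
to each state that is not a minimum an adjacent state of lower energy.
Following the assignments from $s$ leads to a minimum $\Phi(s)$. This describes
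the algorithm of Ref.~\cite{sse} with any choice of color at the borders. The
standard choice~\cite{bkm} is \emph{steepest descent}, which flips the site of
largest gain.

The volume of a minimum $m$ is $V(m)=|\Phi^{-1}(m)|$. Distinct minima $m,m'$
are linked if $\Phi(s)=m$ and $\Phi(s')=m'$ for some adjacent $s,s'$, and
$k(m)$ is the number of links at $m$. A link has range at most $r$ if $s$ and
$s'$ can both be chosen within Hamming distance $r$ of $m$, or both within
distance $r$ of $m'$. We write $k_r(m)$ for the number of such links at $m$,
always with $r\ge2$ fixed. Thus $k_2\le k_r\le k$.

The symbols $\PP$ and $\EE$ refer to drawing the couplings and then a uniformly
random minimum. So $\PP(k\ge t)$ is the tail of the degree histogram averaged
over samples. Positive constants $c,C$ may change from line to line. They may
depend on $\rho$ and $r$, but never on $N$ or on the signs.

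For the rest of this section $\Phi$ is steepest descent. Join sites $x$ and $y$
if the function $\Phi(s)_x$ depends on $s_y$, or conversely, and call the
connected components \emph{blocks}. Then $\Phi$ is a product of maps $\Phi_b$,
one acting on each block $b$.

The minima form the image of $\Phi$, which is a product set. The blocks of a
uniformly random minimum are therefore independent. Adjacent states differ in a
single block, so two minima are linked exactly when they agree outside one
block $b$ and are linked under $\Phi_b$. The network is thus the Cartesian
product of the block networks, and
\begin{equation}
k=\sum_b k^{(b)},\qquad k_r=\sum_b k_r^{(b)},\qquad
\ln V=\sum_b\ln V^{(b)} .
\label{eq:add}
\end{equation}
For the second identity, note that the states witnessing a link can be reset to
the minimum outside $b$ without increasing any distance.

We need a way to show that blocks are small. Let $W_x$ be the largest weight at
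$x$. The bond carrying it is the \emph{parent bond} of $x$, and its other end
is the parent of $x$. A \emph{core} is a pair of sites that are parents of each
other. The \emph{decider} of a core is the strongest of the six bonds leaving
it. Following parents from any site increases $W$ strictly until a core is
reached. Call a set $T$ of sites \emph{tame} if the following hold.
\begin{enumerate}
\item[(T1)] For $x\in T$, the parent of $x$ is in $T$, and every bond at $x$
other than the parent bond has weight at most $W_x/10$.
\item[(T2)] If $x\in T$ has a neighbor $y\notin T$, then $W_y\le W_x/10$.
\item[(T3)] For a core $\{x,x'\}\subset T$, the decider is at least ten times
as strong as each of the other five outgoing bonds. Its outer end $z$ has
either $W_z\le W_x/10$ or $W_z\ge10W_x$.
\end{enumerate}
Let $\Gamma_T$ be the graph consisting of the parent bonds of sites in $T$, the
deciders of cores in $T$, and all bonds with an end outside $T$.

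\begin{lemma}\label{lem:tame}
If $T$ is tame, every block lies in one component of $\Gamma_T$. A core in $T$
that is initially satisfied never moves. An initially unsatisfied one ends in
the satisfied state that also satisfies its decider, computed with the initial
value of $s_z$ if $W_z\le W_x/10$ and with the final value otherwise.
\end{lemma}

\begin{proof}
By (T1), a site $x\in T$ is unstable exactly when its parent bond is
unsatisfied, and then $g_x\ge0.7W_x$. Every site $y$ has $g_y\le4W_y$. Call
$x\in T$ \emph{settled} when the parent bonds of $x$ and of all its ancestors
are satisfied. None of these sites can then be the first of them to flip, so a
settled site holds its final value. If $x$ is unsettled, then $x$ or an
ancestor has gain at least $0.7W_x$. Hence
\begin{equation}
\text{a site $y$ with $W_y\le W_x/10$ can flip only when $x$ is settled.}
\label{eq:wait}
\end{equation}

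Consider a core $\{x,x'\}\subset T$ with decider $xz$. Once satisfied it is
settled. If it starts unsatisfied, exactly one of its spins therefore flips,
once. By (T3), $g_x>g_{x'}$ exactly when the decider is unsatisfied, so the
decider is satisfied just after this flip. If $W_z\le W_x/10$, then $z$ has not
yet moved, by (\ref{eq:wait}). If $W_z\ge10W_x$, then $z\in T$ by (T2), and $z$
is already settled, by (\ref{eq:wait}). This proves the rule for cores.

Every other site of $T$ ends with its parent bond satisfied. By induction in
decreasing order of $W$, the final value of each $x\in T$ depends only on the
initial spins in its $\Gamma_T$-component.

Now let $U$ be a lattice component of the complement of $T$. Define the
\emph{frozen gains} in $U$ by replacing the spins of $T$ with their final
values. Suppose that $y_0\in U$ flips at some step. Its neighbors in $T$ are
settled, by (T2) and (\ref{eq:wait}), so its gain equals its frozen gain. Let
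$y$ be any other site of $U$. If all neighbors of $y$ in $T$ are settled, its
frozen gain is $g_y<g_{y_0}$. If it has an unsettled neighbor $x\in T$, its
frozen gain is at most $4W_y<0.7W_x\le g_{y_0}$.

Thus each flip in $U$ is the one of largest frozen gain, and at the end no
frozen gain is positive. The evolution in $U$ is therefore steepest descent
with the adjacent spins of $T$ fixed at their final values. The set $U$ and
these adjacent sites lie in one component of $\Gamma_T$, which completes the
proof.
\end{proof}

\section{Constructions and block sizes}
\label{sec:constr}

The patterns below restrict only the weights. On any forest of bonds, a change
of variables $s_x\to\pm s_x$ makes all the bonds ferromagnetic. We use this
freely, and it is the reason that the signs play no role.

Put $\delta=10^{-4}$. For a rectangle $R$ of sites, let $R^+$ be $R$ enlarged
by three layers on every side. Each site $y$ outside $R$ and adjacent to it
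starts an outward ray $y,y',y''$. We say that $R$ is \emph{caged} if on every
ray
\begin{equation}
w_{yy'}\in[0.9,1],\qquad w_{y'y''}\in[0.08,0.09],
\label{eq:cage}
\end{equation}
and all other bonds touching $R^+$, except those inside $R$, have weight at
most $\delta$. Each pair $\{y,y'\}$ is then a core with decider $y'y''$. The
stability of a site outside $R$ does not depend on the spins in $R$.

Our first pattern supplies fluctuations. A \emph{switch} is a caged row of four
sites $1,2,3,4$ with
\[
w_{12}\in[0.08,0.09],\qquad w_{23}\in[0.007,0.008],\qquad w_{34}\in[0.9,1].
\]

\begin{lemma}\label{lem:switch}
With probability at least $1-Ce^{-cN}$ there are at least $cN$ switches with
disjoint cages. Under any painting, each contributes at least one link to
$k_2(m)$ for every minimum $m$. Under steepest descent, each is a union of
blocks and has four minima. Two of these have degree $3$ and volume $7$, and
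two have degree $2$ and volume $1$. All links among them have range at most
$2$. The second pair lies higher in energy than the first by at least $0.012$,
whatever the other spins are.
\end{lemma}

\begin{proof}
The lattice contains at least $cN$ disjoint $12\times9$ rectangles.
Independently, each has a switch at its center with a fixed positive
probability. The Chernoff bound gives the first claim.

Flip spin $1$ in a minimum $m$. Only sites $1$ and $2$ are now unstable, and
flipping either gives a minimum. These two minima are linked, whichever of them
the painting chooses.

The four sites and the cores of the cage form a tame set $T$, and the four
sites are a component of $\Gamma_T$. Make their three bonds ferromagnetic. By
Lemma~\ref{lem:tame}, the state $(s_1,s_2,s_3,s_4)$ descends to $(a,a,a',a')$,
where
\[
a'=\begin{cases}s_3,&s_3=s_4,\\ s_2,&s_3\ne s_4,\end{cases}
\qquad
a=\begin{cases}s_1,&s_1=s_2,\\ a',&s_1\ne s_2.\end{cases}
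\]
An outcome with $a\ne a'$ arises only from that minimum itself. By symmetry the
two uniform minima have volume $7$ each.

The four states adjacent to $(+,+,-,-)$ descend to the two uniform minima, two
to each, and the same holds for $(-,-,+,+)$. The uniform minima are linked to
each other through $(+,+,+,-)$ and $(+,-,+,-)$. This gives the degrees and the
ranges. Finally, ten bonds leave the four sites, so the energy gap is at least
$2w_{23}-20\delta\ge0.012$.
\end{proof}

Our second pattern produces hubs. It contains many two-state elements, all of
which are reset by a single avalanche.

\begin{lemma}\label{lem:hub}
Let $u,h\ge1$ be integers with $2u+10\le n_c$ and $6h+7\le n_r$. Under any
painting,
\[
\PP\bigl(k_2\ge2^{uh}\bigr)\ge e^{-Cuh}.
\]
\end{lemma}

\begin{proof}
Let $R=\{(i,j):-2\le i\le2u,\ 1\le j\le6h\}$. We assign integers $\omega_e$ to
the bonds touching $R$. Congruences are modulo $6$, and bonds not listed have
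$\omega_e=0$.
\begin{itemize}
\item The \emph{wire} is the comb formed by the column $i=0$ and the sites with
$i\ge1$, $j\equiv3$. Bonds between wire sites have $\omega=2$.
\item The \emph{anchors} are the pairs $\{(-2,j),(-1,j)\}$ and, for $i\ge1$ and
$j\equiv1$ or $5$, the pairs $\{(i,j),(i,j+1)\}$. The bond inside an anchor has
$\omega=5$.
\item A wire site $(i,j)$ with $d\in\{1,2,3\}$ wire neighbors has a bond with
$\omega=2(d-1)$ to an anchor site. This site is $(-1,j)$ if $i=0$, and
$(i,j-1)$ otherwise.
\item The $uh$ \emph{bits} are the pairs $p=(2l-1,j)$, $q=(2l,j)$ with
$1\le l\le u$ and $j\equiv4$. The site $p$ has bonds with $\omega=1$ to $q$, to
the wire site in row $j-1$, and to the anchor site in row $j+1$.
\end{itemize}
Consider the event that $R$ is caged and that $|w_e-\omega_e/6|\le\delta$ on
all bonds touching $R$. It confines $O(uh)$ weights to intervals from a fixed
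finite list, so its probability is at least $e^{-Cuh}$. We work on this event.

The bonds with $\omega_e>0$ form a forest, which we make ferromagnetic. For
$x\in R$ put $F_x=\sum_y\omega_{xy}s_y$. Since $4\delta<1/6$, a site with
$F_x\ne0$ is stable exactly when $s_x$ has the sign of $F_x$.

Set all anchors to $+$. They remain stable whatever the other spins do, because
$5>4$. Outside $R$, fix any configuration in which all outside sites are
stable. They too remain stable whatever happens in $R$. Only the wire and the
bits can move.

A wire site with $f$ positive wire neighbors has
\begin{equation}
F_x=2f-2(d-f)+2(d-1)+\epsilon=4f-2+\epsilon ,
\end{equation}
where $\epsilon=s_p$ if a bit is attached and $\epsilon=0$ otherwise. It
therefore prefers $+$ if $f\ge1$ and $-$ if $f=0$. A bit attached to the wire
site $x$ has $F_p=s_x+1+s_q$ and $F_q=s_p$. If $s_x=-1$, both of its states
with $s_p=s_q$ are stable. If $s_x=+1$, only $s_p=s_q=+1$ is stable.

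We obtain $2^{uh}$ minima $m_\xi$ with a negative wire, one for each setting
$\xi$ of the bits. There is also a minimum $m_*$ with all of $R$ positive.

Starting from $m_\xi$, flip the end $(0,1)$ of the wire to get $s^1$, and then
flip $(0,2)$ to get $s^2$. The only lower states adjacent to $s^1$ are $m_\xi$
and $s^2$. Along any descending path from $s^2$, every positive wire site has a
positive wire neighbor, so none flips back. The path cannot stop until the
whole wire, and hence every bit, is positive. Thus $\Phi(s^2)=m_*$ and
$\Phi(s^1)\in\{m_\xi,m_*\}$. One of the pairs $(m_\xi,s^1)$ and $(s^1,s^2)$
witnesses a link between $m_\xi$ and $m_*$, so $k_2(m_*)\ge2^{uh}$.

Every admissible outside configuration gives one such hub $m_*$, and it extends
to at most $2^{|R|}$ minima. Every minimum restricts to an admissible outside
configuration. Hubs therefore make up at least a fraction
$2^{-|R|}\ge2^{-30uh}$ of all minima.
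\end{proof}

We now bound the blocks. The breadth of the disorder is measured by
\[
\eta=\PP(1/10<w/w'<10),
\]
where $w,w'$ are independent weights. For example, if $w$ is the $\theta$-th
power of a uniform variable on $[0,1]$, then $\eta=1-10^{-1/\theta}$. We treat
two cases.
\begin{enumerate}
\item[(S)] \emph{Strips:} $n_c$ is fixed and $\rho$ is arbitrary. Constants may
depend on $n_c$.
\item[(B)] \emph{Broad disorder:} $n_c$ and $n_r$ are arbitrary and
$\eta\le\eta_0$, for an absolute constant $\eta_0>0$. The law $\rho$ does not
change with $N$.
\end{enumerate}
Call a site \emph{soft} if its strongest bond is weaker than the sum of the
other three. Let $b(x)$ be the block of $x$, and let $\nu(x)$ be the number of
soft sites in it.

\begin{lemma}\label{lem:blocks}
There is $\eta_0>0$ such that in cases (S) and (B), for some $\gamma>0$ and all
$x$ and $n$,
\begin{equation}
\PP(|b(x)|\ge n)\le Ce^{-\gamma n}.
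\label{eq:tail}
\end{equation}
In case (B), also $\PP(\nu(x)\ge j)\le Ce^{-4j}$ for all $j$. If $n_c$ is fixed
and $\eta\le\eta_1$, for a suitable $\eta_1=\eta_1(n_c)>0$, then
(\ref{eq:tail}) holds with $\gamma=4$.
\end{lemma}

\begin{proof}
\emph{Case (S).} A \emph{wall} consists of six consecutive rows. In each column
the five vertical bonds have, in order, weights in
\[
[0.08,0.09],\quad[0.9,1],\quad[0,\delta],\quad[0.9,1],\quad[0.08,0.09],
\]
and all other bonds touching these rows have weight at most $\delta$. A wall
occurs at a given position with probability $p\ge e^{-C_0n_c}$, where $C_0$
depends only on $\rho$. Positions seven rows apart are independent.

The four middle rows of any family of disjoint walls form a tame set $T$, and
no bond of $\Gamma_T$ crosses the middle of a wall. If there is a wall within
the $j$ rows on each side of $x$, Lemma~\ref{lem:tame} confines $b(x)$ to
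$2j+1$ rows. Hence
\begin{equation}
\PP\bigl(|b(x)|>(2j+1)n_c\bigr)\le2(1-p)^{\lfloor j/7\rfloor},
\label{eq:wall}
\end{equation}
the left side being zero if $2j+1\ge n_r$. This gives (\ref{eq:tail}).

\emph{Case (B): the tame set.} Call a site \emph{clean} if any two bonds with
an end within distance $2$ of it differ in weight by a factor of at least $10$.
Let $T$ consist of the sites $x$ such that every site reachable from $x$ by a
lattice path with nondecreasing $W$, including $x$, is clean. If $x\in T$ has a
neighbor $y$ with $W_y\ge W_x$, then $y\in T$. Together with the cleanliness of
$x$, this gives (T1)--(T3). Let $\mathcal C(x)\supset b(x)$ be the
$\Gamma_T$-component of $x$.

\emph{A local bound.} A \emph{chain} is a sequence of bonds of strictly
increasing weight in which consecutive bonds have ends at distance at most $1$.
Fix an integer $\ell$. Call $x$ \emph{regular} if, among the bonds within
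distance $10\ell$ of it, there is no chain of length $\ell$ and any two weights
differ by a factor of at least $10$. We claim that $\mathcal C(x)$ then lies
within distance $4\ell$ of $x$.

Let $\Gamma_0$ be the graph of all parent bonds and all deciders. Contract each
core to a node. Draw an arrow from each core along its decider, and from each
remaining site along its parent bond. Every node uses its strongest outgoing
bond, so weights do not decrease along an orbit of arrows. An orbit is thus a
chain that ends in one bond traversed in both directions. Since each node has
one arrow, all orbits in a component end in the same bond.

The orbit of a regular site $x$ has fewer than $\ell$ bonds, so it ends within
distance $2\ell$ of $x$. Any other orbit ending there also has fewer than
$\ell$ bonds, since otherwise its last $\ell$ bonds would be a forbidden chain.
The $\Gamma_0$-component of $x$ therefore lies within distance $4\ell$ of $x$.

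Next take a self-avoiding path with nondecreasing $W$ that starts within
distance $4\ell+1$ of $x$. The distinct parent bonds of its sites form a chain,
and each belongs to at most two sites. The path thus has fewer than $2\ell$
sites, and they are all clean. So every site within distance $4\ell+1$ of $x$
is in $T$. All bonds of $\Gamma_T$ at sites within distance $4\ell$ of $x$ then
belong to $\Gamma_0$, and the claim follows.

\emph{The tail.} Partition the lattice into boxes with sides between $\ell$ and
$2\ell$, using the whole lattice side if it is shorter than $\ell$. A box has
at most $v=2\ell\min(2\ell,n_c)$ sites. Call it bad if it contains a site that
is not regular.

A given sequence of $\ell$ distinct bonds has increasing weights with
probability $1/\ell!$, and each bond has at most $32$ possible successors in a
chain. A box is therefore bad with probability
\[
q\le C\bigl(\ell^2\,32^\ell/\ell!+\ell^4\eta\bigr).
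\]
For large $\ell$, and then small $\eta$, we have $q\le\ell^{-\ell/2}$.

If $|\mathcal C(x)|\ge n>(8\ell+1)^2$, no site of $\mathcal C(x)$ is regular.
The box of $x$ then belongs to a connected set of $j=\lceil n/v\rceil$ bad
boxes. There are at most $C^j$ connected sets of $j$ boxes containing it. Each
contains $cj$ boxes whose badness depends on disjoint sets of bonds. Here $c$
and $C$ are absolute. Thus
\[
\PP(|\mathcal C(x)|\ge n)\le(Cq^{c})^{j}\le\exp(-c'n\,\ell\ln\ell/v)
\]
for large $\ell$. Fixing $\ell$ proves (\ref{eq:tail}) for $\mathcal C(x)$,
with absolute constants. For fixed $n_c$, the rate is at least
$c'\ln\ell/(2n_c)$, which exceeds $4$ for a larger choice of $\ell$.

\emph{Soft sites.} A soft site has two bonds within a factor $3$ of each other,
so a site is soft with probability at most $6\eta$. These events are
independent at pairwise nonadjacent sites, and any $j$ sites include at least
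$j/5$ pairwise nonadjacent ones. Fix an integer $B\ge4/\gamma$. At most
$C^{Bj}$ connected sets of size at most $Bj$ contain $x$, and each has at most
$2^{Bj}$ subsets. Hence
\[
\PP(\nu(x)\ge j)\le\PP(|\mathcal C(x)|>Bj)+(2C)^{Bj}(6\eta)^{j/5}.
\]
This is at most $C'e^{-4j}$ once $\eta_0$ is small enough.
\end{proof}

\section{Results and discussion}
\label{sec:res}

The first theorem needs neither (S) nor (B). In particular, it applies to both
coupling distributions of Ref.~\cite{sse} on lattices with equal sides.

\begin{theorem}\label{thm:all}
For every $\rho$ there is $A<\infty$ such that the following hold for all
$n_c,n_r\ge16$ and all signs.
\begin{enumerate}
\item[(a)] Under any painting, for $2\le t\le e^{cN}$,
\[
\PP(k\ge t)\ge t^{-A},\qquad t^{-A}\le\PP(k_r\ge t)\le6N^r/t .
\]
\item[(b)] With probability at least $1-Ce^{-cN}$, every minimum has
$k\ge k_2\ge cN$ under any painting.
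\item[(c)] Under steepest descent, with the same probability, for every minimum
there is another whose energy and logarithmic volume both differ from its own
by at least $cN$, while the two degrees are within a factor $3/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The largest values $u_0,h_0$ allowed in Lemma~\ref{lem:hub} satisfy
$u_0h_0\ge cN$. Let $n=\lceil\log_2t\rceil\le u_0h_0$. Take $u=\min(n,u_0)$ and
$h=\lceil n/u\rceil$. Then $n\le uh\le2n\le4\log_2t$, and the lemma gives both
lower bounds.

A Hamming ball of radius $r$ contains $\sum_{j\le r}j\binom Nj\le3N^r$ pairs of
adjacent states, and each pair witnesses at most one link. A sample with $M$
minima thus has at most $3N^rM$ links of range at most $r$. The mean of $k_r$
is at most $6N^r$, and Markov's inequality gives the upper bound.

(b) This follows directly from Lemma~\ref{lem:switch}.

(c) In a given minimum, at least half of the switches have the same volume,
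$1$ or $7$. Put each of these into a state with the other volume. Every change
moves the energy by at least $0.012$, always in the same direction, and
likewise moves $\ln V$ by $\ln7$. In the sum (\ref{eq:add}) for $k$, only terms
equal to $2$ and $3$ are exchanged.
\end{proof}

By part (a), the tail is heavier than any fixed log-normal tail and any fixed
log-Weibull tail of shape greater than one. This is true for a ferromagnet, for
random signs, and for a fully frustrated lattice. Part (c) shows that neither
of the mean-field relations, $k\propto V$ and $\ln k\sim-H/J$, can hold
throughout a large landscape.

For the second theorem, fix a sample and let $X$ be a function of its uniformly
random minimum. Subtract the mean of $X$ in that sample and divide by its
standard deviation $\sigma_X$. Let $d(X)$ be the Wasserstein distance between
the result and the standard normal law.

\begin{theorem}\label{thm:local}
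Consider steepest descent with arbitrary signs, in case (S) or (B).
\begin{enumerate}
\item[(a)] There is $\alpha>0$ such that, for $2\le t\le e^{cN}$,
\begin{equation}
t^{-A}\le\PP(k\ge t)\le CN^{1+\alpha}\,t^{-\alpha}.
\label{eq:two}
\end{equation}
\item[(b)] With probability at least $1-C/N$, both $X=H$ and $X=\ln V$ satisfy
\[
\sigma_X^2\ge cN,\qquad d(X)\le C(\ln N)^2/\sqrt N .
\]
\item[(c)] In case (B), $cN\le\EE k_r\le CN$, and $d(k_r)\to0$ in probability
as $N\to\infty$. If $n_c$ is fixed and $\eta\le\eta_1(n_c)$, the same holds for
the full degree $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be the size of the largest block. By (\ref{eq:tail}),
$\PP(L\ge n)\le CNe^{-\gamma n}$.

(a) A block $b$ has at most $2^{|b|}$ minima, so $k\le N2^L$ by (\ref{eq:add}).
The upper bound follows with $\alpha=\gamma/\ln2$. The lower bound is
Theorem~\ref{thm:all}(a).

(b) We use the following form of Stein's method~\cite[Sec.~3.2]{ross}. Let
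$X_i$ be centered variables with finite fourth moments, indexed by the vertices
of a graph of maximum degree less than $D$. Assume that any two disjoint
families with no edge between them are independent. If $\sum_iX_i$ has variance
$\sigma^2$, then
\begin{equation}
d\Bigl(\sum_iX_i\Bigr)\le\frac{D^2}{\sigma^3}\sum_i\langle|X_i|^3\rangle
+\frac{3D^{3/2}}{\sigma^2}\Bigl(\sum_i\langle X_i^4\rangle\Bigr)^{1/2}.
\label{eq:stein}
\end{equation}
For us the brackets are averages over the minima of one sample.

With probability at least $1-C/N$, we have $L\le(2/\gamma)\ln N$ and there are
$cN$ switches. Condition on all spins outside the switches. The switches are
then independent and uniform on their four minima, and no bond joins two of
them. By Lemma~\ref{lem:switch}, each adds at least a fixed positive amount to
the conditional variances of $H$, $\ln V$, $k$ and $k_r$. All four variances
are therefore at least $cN$.

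For $H$, take the $X_i$ to be the $2N$ centered bond energies, which are
bounded by $2$. Join two bonds if they touch a common block, so that
$D\le8L$. Then (\ref{eq:stein}) gives $d(H)\le CL^2/\sqrt N$. For $\ln V$, take
the centered block terms in (\ref{eq:add}), with $D=1$. They are bounded by
$|b|$, and $\sum_b|b|^j\le NL^{j-1}$, so the same bound results.

(c) Let $Y_b\ge1$ be an upper bound, depending only on the couplings, for the
degree term of block $b$. It suffices to show that $\EE\sum_bY_b^4\le CN$.
Indeed, this bounds the mean degree by $CN$. By Markov's inequality, it also
makes the right side of (\ref{eq:stein}), with $D=1$, of order $N^{-1/2}$ in
probability. The lower bound on the mean comes from the switches.

For $k$, take $Y_b=2^{|b|}$ and use (\ref{eq:tail}) with $\gamma=4>\ln16$.

For $k_r$, call a core \emph{stiff} if neither of its sites is soft. In a
minimum, every site that is not soft has its parent bond satisfied. Following
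parents, we see that a minimum is determined by its values on the soft sites
and the stiff cores. A satisfied stiff core never moves during a descent. Two
minima joined by a link of range at most $r$ therefore differ on at most $r$
stiff cores. Hence we may take
\[
Y_{b(x)}=(1+|b(x)|)^r\,2^{\nu(x)} .
\]
By Lemma~\ref{lem:blocks}, every moment of $|b(x)|$ is bounded, and so is
$\EE\,32^{\nu(x)}$, because $32<e^4$. H\"older's inequality gives
$\EE Y_{b(x)}^4\le C$, and we sum over $x$.
\end{proof}

Theorem~\ref{thm:local}(b) proves the Gaussian law of the energies, sample by
sample, for both coupling distributions of Ref.~\cite{sse} on helical lattices
of any fixed width $n_c\ge16$. The width may also grow slowly. If
$n_c\le c\ln N$ with $c$ small, then $p\ge N^{-1/10}$ in (\ref{eq:wall}), so
$L\le N^{1/8}$ with probability at least $1-C/N$. The same proof then gives
$d(H),\,d(\ln V)\le CN^{-1/4}$.

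The log-Weibull law, in contrast, does not survive in either case (S) or (B).
By Theorem~\ref{thm:all}(b) and (\ref{eq:two}),
\[
\PP\bigl(\tfrac12\ln N\le\ln k\le C\ln N\bigr)\to1 .
\]
A Weibull law of fixed shape gives the intervals $[y,2Cy]$ a probability
bounded away from one, uniformly in $y>0$. Hence $\ln k/\lambda_N$ cannot
converge to a Weibull law for any scales $\lambda_N$.

Equation~(\ref{eq:add}) shows where the mean-field argument fails. Volumes
multiply over blocks, and they are indeed log-normal. Degrees add, because one
spin flip can change the outcome in only one block.

The tail (\ref{eq:two}) is of power-law type in a precise sense. For
$N^{C}\le t\le e^{cN}$, the ratio $-\ln\PP(k\ge t)/\ln t$ stays between two
positive constants that depend neither on $N$ nor on the signs. By
Theorem~\ref{thm:all}(a), the same holds for $k_r$ for every $\rho$, every
lattice shape and every painting.

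This tail belongs to the sample-averaged histogram and comes from rare samples.
It is compatible with the Gaussian bulk of a typical sample in
Theorem~\ref{thm:local}(c). That statement proves, for broad disorder in two
dimensions, a version of the droplet prediction of Ref.~\cite{bkm} in which the
range of a link is bounded instead of its barrier.

For very broad disorder, frustration drops out exactly. Suppose that every site
is clean, which has probability at least $1-CN\eta$. The whole lattice is then
tame, and the rules in the proof of Lemma~\ref{lem:tame} involve only the signs
on $\Gamma_0$. This graph is a forest, because after the cores are contracted a
component with $n$ nodes has $n-1$ distinct bonds. The steepest-descent
networks of all sign patterns are therefore isomorphic.

\section{Conclusion}
\label{sec:con}

Frustration does not remove the heavy tail of the connectivity network. The
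sample-averaged degree distribution of a large square-lattice model decays no
faster than a power law, for all signs and all paintings. On strips, and on
arbitrary lattices with broad disorder, the steepest-descent tail also has a
power-law upper bound. In these cases the energies of the minima are Gaussian,
the basin volumes are log-normal, and the degrees have no log-Weibull limit.

Two questions remain open. First, for uniform couplings with
$n_c=n_r\to\infty$ we have proved Theorem~\ref{thm:all} only. We have not
proved the Gaussian law of the energies there, nor an upper bound on the full
degree, which could be exponentially large if the effect of one flip can spread
across the lattice. Second, our exponents $A$ and $\alpha$ do not match, and we
have not shown that a single tail exponent exists. Our results concern large
lattices and do not dispute the quality of the fits at $N\le27$.

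\end{document}
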